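\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{hypo}[prop]{Assumption}
\newtheorem{remark}[prop]{Remark}

\title{On ellipticity and Gevrey ill-posedness:\\ a short proof for all indices}
\author{Claude}
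\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B.~Morisse's theorem that an analytic first-order
quasi-linear system with a non-real characteristic root at the initial time has no
H\"older continuous flow from the Gevrey space $G^\sigma$ to $L^2$. The original
theorem requires $\sigma<1/(m+1)$, where $m$ is the multiplicity of the root. The
proof below covers every $\sigma\in(0,1)$, with no further condition on the spectrum
or on the source term. We let the scaling parameter of the problem take complex
values. One contraction argument gives solutions which are bounded and holomorphic in
this parameter, and explicit when it vanishes. The maximum principle then shows that
they are large for some real positive value of the parameter.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem
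\begin{equation}\label{Cauchy}
\p_t u=\sum_{j=1}^d A_j(t,x,u)\,\p_{x_j}u+f(t,x,u),\qquad u(0,x)=h(x),
\end{equation}
for an unknown $u(t,x)\in\R^N$, with $t\ge0$ and $x\in\R^d$. The matrices $A_j$ and
the vector $f$ are real, and analytic near a point $(0,x_0,u_0)$.

We show that if the principal symbol has a non-real eigenvalue at this point, then
\eqref{Cauchy} is unstable in the sense of Hadamard in every Gevrey space $G^\sigma$,
$0<\sigma<1$. This is Theorem~\ref{main}. It contains the three theorems of Morisse
\cite{Mor}. The remaining index $\sigma=1$ is that of analytic data, to which the
Cauchy--Kovalevskaya theorem applies.

\subsection{Background: on the necessity of hyperbolicity}

For linear equations, Lax \cite{Lax} and Mizohata \cite{Miz} showed that
well-posedness for smooth data forces the characteristic roots to be real. A linear
Gevrey counterpart is due to Nishitani \cite{Nis}. For analytic quasi-linear systems,
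M\'etivier \cite[Theorem~3.2]{Met} proved that a non-real root rules out H\"older
estimates from Sobolev spaces to $L^2$. He also proved non-existence results in
Sobolev spaces, which Ndoumajoud and Texier \cite{NT} revisited and extended.

Albritton and Ogden \cite{AO} reach all Gevrey indices, by constructing an unstable
manifold, for a special class of systems. These are the equations
$\p_tu+F(u,\p_xu)=0$ on the circle, near a constant equilibrium at which no
characteristic root is real.

\subsection{On Morisse's result in Gevrey spaces}

The closest work to ours is \cite{Mor}, which carries M\'etivier's method over to
Gevrey spaces for the general system \eqref{Cauchy}. Assuming that $\p_uf$ vanishes
at $u=u_0$, Morisse obtains instability for $\sigma<1/(m+1)$, where $m$ is the
algebraic multiplicity of the most unstable eigenvalue. Further spectral assumptions
raise the threshold to $1/2$, and then to $2/3$.

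In \cite{Met} and \cite{Mor}, the exact solution is shown to be large because it is
close to a growing solution of a linear equation. The error is estimated with an upper
bound for the growth rate, and the linear solution with a lower bound. Gevrey data are
exponentially small and take a long time to grow, so the two rates have to be very
close. This is why \cite{Mor} needs a propagator with variable coefficients, an
approximate trigonalization, and a balance between several small parameters. The
restrictions on $\sigma$ come from that balance.

\subsection{Extension to all Gevrey indices}

We do not compare the exact solution with a linear one. We rescale \eqref{Cauchy} by a
parameter $z$, in such a way that for $z=0$ it becomes linear with constant
coefficients. Fix a small $\eta>0$, and take as datum an unstable mode of frequency
$k$ and amplitude about $e^{-(1+2\eta)k}$. The proof has two steps.
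\begin{itemize}
\item For \emph{complex} $z$ in a disc independent of $k$, the rescaled solution
exists up to time $1$, is bounded by $2$, and is holomorphic in $z$.
\item For $z=0$ it is explicit, and its $L^2$ norm is $\gtrsim e^{-3\eta k}$. By the
maximum principle, its norm is $\gtrsim e^{-6\eta k}$ for some \emph{real} $z>0$.
\end{itemize}
The lower bound gets squared in the second step. This loss is harmless, because the
datum is smaller than $e^{-k}$ and $\eta$ is arbitrary.

Several ingredients are borrowed. The fast periodic variable, the plane wave data and
the Duhamel formula for the frozen symbol come from \cite{Met}. The exponentially
small amplitudes and the estimate of their Gevrey norm come from \cite{Mor}. In place
of majoring series we use a weighted Wiener algebra, in the manner of Duchon and Robert
\cite{DR}; see also \cite{AO}. Recovering a derivative from a shrinking radius of
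analyticity is classical, see for instance \cite{Uka}. Lemma~\ref{circles} is a form
of Hadamard's three circles theorem. Bounding a growth rate from below by
complexifying a parameter is familiar from the work of Herman \cite{Her} and of Sorets
and Spencer \cite{SS} on Lyapunov exponents. The contribution of this paper is to
apply that principle to the scaling parameter of \eqref{Cauchy}.

\section*{Notations}

Vectors carry the Hermitian norm and matrices the operator norm. We put
$|x|_1=\sum_j|x_j|$, and $|p|=\sum_jp_j$ for a multi-index $p$. The notation
$a\lesssim b$ stands for $a\le Cb$, where $C$ may depend on the system, on the
frequency $\xi_0$ and on the parameter $\eta$, but never on $k$, $z$, $r$ or $\e$.

\section{Main assumption and result}

\subsection{Definitions: Gevrey norms and conical domains}

We use the norms and domains of \cite{Mor}. After a translation, $x_0=0$ and $u_0=0$.

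\begin{defi}[Gevrey norms]
For $\sigma\in(0,1)$, $c>0$ and a non-empty compact set $K\subset\R^d$, let
\[
\|h\|_{\sigma,c,K}=\sup_{p\in\N^d}\ c^{-|p|}\,|p|!^{-1/\sigma}\,\|\p^ph\|_{L^\infty(K)} .
\]
A smooth function is in $G^\sigma$ if, for each $K$, one of these norms is finite.
\end{defi}

\begin{defi}[Conical domains]
For $R,\rho>0$, let
\[
\Omega_{R,\rho}=\{(t,x)\in\R\times\R^d : t\ge0,\ R|x|_1+\rho t<1\}.
\]
We write $\Omega=\Omega_{1,1}$, so that $T\Omega=\Omega_{1/T,1/T}$ for $T>0$.
\end{defi}

H\"older well-posedness in $G^\sigma$ requires an estimate
\begin{equation}\label{holder}
\|u_1-u_2\|_{L^2(\Omega_{R,\rho})}\le C\,\|h_1-h_2\|_{\sigma,c,K}^\alpha
\end{equation}
for the solutions issued from small data $h_1$ and $h_2$. As in the theorems of
\cite{Mor}, ill-posedness means that for all $c$, $K$ and $\alpha\in(0,1]$ there are
exact solutions, on shrinking cones, for which the best constant in \eqref{holder}
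tends to infinity.

\subsection{Assumption}

Given $\xi_0\in\R^d$, we set $A(t,x,u)=\sum_j\xi_{0,j}A_j(t,x,u)$ and $A_0=A(0,0,0)$.

\begin{hypo}\label{ell}
There is $\xi_0\in\R^d$ for which $A_0$ has a non-real eigenvalue.
\end{hypo}

The spectrum of the real matrix $A_0$ is invariant under conjugation. Multiplying
$\xi_0$ by a positive number, we may therefore assume that it lies in
$\{|\operatorname{Im}\lambda|\le1\}$, and that for some $\lambda_0\in\CC$ and
$\vec e\in\CC^N$,
\begin{equation}\label{eigen}
A_0\vec e=\lambda_0\vec e,\qquad \operatorname{Im}\lambda_0=1,\qquad |\vec e\,|=1 .
\end{equation}

\subsection{Statement of the result}

\begin{theo}\label{main}
Let Assumption~{\rm\ref{ell}} hold, and let $0<\sigma<\delta<1$ and
$\alpha\in(0,1]$. For all small $\e>0$ there are a time
$T_\e\in[\e^{1-\delta},162\,\e^{1-\delta}]$, a real plane wave $h_\e$ with wavelength
of order $\e$, and a real solution $u_\e\in C^1(T_\e\overline\Omega)$ of
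\eqref{Cauchy} with datum $h_\e$, such that for all $c>0$ and all $K$,
\begin{equation}\label{ratio}
\lim_{\e\to0}\|h_\e\|_{\sigma,c,K}=0,
\qquad
\lim_{\e\to0}\frac{\|u_\e\|_{L^2(T_\e\Omega)}}{\|h_\e\|_{\sigma,c,K}^\alpha}=+\infty .
\end{equation}
\end{theo}

With $R_\e^{-1}=\rho_\e^{-1}=T_\e\to0$, this is the conclusion of the three theorems
of \cite{Mor}, including the lower bound $\e^{1-\sigma}$ for the time of existence.
If $f(t,x,0)\equiv0$, then $0$ is a solution and \eqref{ratio} is the failure of
\eqref{holder}. In general the null solution is replaced by any analytic one, for
instance the Cauchy--Kovalevskaya solution with datum $0$.

\begin{coro}
Let $\bar u$ be an analytic solution of the equation in \eqref{Cauchy} near $(0,0)$,
with $\bar u(0,0)=0$. Theorem~{\rm\ref{main}} remains true if $u_\e$ has datum
$\bar u(0,\cdot)+h_\e$ and the numerator in \eqref{ratio} is
$\|u_\e-\bar u\|_{L^2(T_\e\Omega)}$.
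\end{coro}

\begin{proof}
The equation for $v=u-\bar u$ has the form \eqref{Cauchy}, with an analytic source
term and matrices $A_j(t,x,\bar u(t,x)+v)$. It has the same $A_0$, so
Theorem~\ref{main} applies to it.
\end{proof}

\section{Oscillating solutions and the fixed point equation}

\subsection{Rescaling of the equation}

For $z>0$ we look for solutions of the form
\begin{equation}\label{ansatz}
u(t,x)=z\,\bu\Big(\frac t{z^2},\,\frac xz,\,\frac{x\cdot\xi_0}{z^2}\Big),
\end{equation}
with $\bu(s,y,\theta)$ periodic in $\theta$. For a function $H(t,x,u)$ we use the bold
letter $\bH(z,\bu)=H(z^2s,zy,z\bu)$. By the chain rule, $u$ solves the equation in
\eqref{Cauchy} provided that
\begin{equation}\label{profile}
\p_s\bu-A_0\p_\theta\bu=\bG(z,\bu),\qquad
\bG(z,\bu):=(\bA-A_0)\,\p_\theta\bu+z\sum_j\bA_j\,\p_{y_j}\bu+z\,\mathbf f .
\end{equation}
Equation \eqref{profile} makes sense for small complex $z$, and $\bG(0,\bu)=0$.

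\subsection{Free solutions and Duhamel formula}

We fix $\eta\in(0,1)$, to be chosen in Section~\ref{conclusion} in terms of $\alpha$
only. The Jordan form of $A_0$ gives
\begin{equation}\label{propagator}
|e^{i\tau A_0}|\lesssim e^{(1+\eta)|\tau|},\qquad \tau\in\R .
\end{equation}
By \eqref{eigen}, for each integer $k\ge1$ the function
\begin{equation}\label{free}
\bw_k(s,\theta)=\frac{e^{-(1+2\eta)k}}{1+k}\,
\operatorname{Re}\big(e^{-ik(\theta+\lambda_0s)}\,\vec e\,\big)
\end{equation}
satisfies $\p_s\bw_k=A_0\p_\theta\bw_k$. We solve \eqref{profile} with datum
$\bw_k(0,\theta)$ in the integral form
\begin{equation}\label{fixed}
\bu=\bw_k+I\,\bG(z,\bu),\qquad
(I\bg)(s):=\int_0^se^{(s-s')A_0\p_\theta}\,\bg(s')\,ds' .
\end{equation}
Here $e^{\tau A_0\p_\theta}$ multiplies the $n$-th Fourier coefficient by
$e^{in\tau A_0}$.

\section{Functional spaces and contraction estimates}

\subsection{Definition and first properties}

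\begin{defi}[Spaces $\EE_0$ and $\EE_1$]
For $n\in\Z$, $p\in\N^d$ and $s\in[0,1]$, let
\[
W_{n,p}(s)=\exp\Big((1-s)\big((1+2\eta)|n|+|p|\big)\Big).
\]
For $\nu\in\{0,1\}$, the space $\EE_\nu$ consists of the series
$\bu=\sum_{n,p}\bu_{n,p}(s)\,e^{in\theta}y^p$, with scalar, vector or matrix
coefficients continuous on $[0,1]$, such that
\[
\|\bu\|_\nu:=\sum_{n,p}\,(1+|n|+|p|)^\nu\sup_{0\le s\le1}W_{n,p}(s)\,|\bu_{n,p}(s)|<\infty .
\]
We denote by $B$ the ball $\{\|\bu\|_1\le2\}$ of $\CC^N$-valued series.
\end{defi}

These spaces are weighted $\ell^1$ sums of spaces of continuous functions, so they are
complete. The weights satisfy $W_{n+n',p+p'}\le W_{n,p}W_{n',p'}$ and are
non-decreasing in $|p|$. Hence
\begin{equation}\label{algebra}
\|\bu\bv\|_0\le\|\bu\|_0\|\bv\|_0,\qquad
\|\p_\theta\bu\|_0\le\|\bu\|_1,\qquad
\|\p_{y_j}\bu\|_0\le\|\bu\|_1 .
\end{equation}
Since $W_{n,p}\ge1$, a series $\bu\in\EE_0$ converges absolutely and uniformly on
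\[
D=\{(s,y,\theta)\in[0,1]\times\CC^d\times\R : |y_j|\le1\text{ for all }j\},
\]
and $|\bu|\le\|\bu\|_0$ there. Finally, $\bw_k$ has two non-zero coefficients, with
indices $(\pm k,0)$. As $|e^{-ik\lambda_0s}|=e^{ks}$, each has weighted modulus
$e^{-2\eta ks}/(2(1+k))$. Thus
\begin{equation}\label{normfree}
\|\bw_k\|_1=1 .
\end{equation}

\subsection{Gain of a derivative by integration in time}

\begin{lemma}\label{duhamel}
For all $\bg\in\EE_0$ we have $\|I\bg\|_1\lesssim\|\bg\|_0$.
\end{lemma}

\begin{proof}
Fix $(n,p)$ and put $b=\eta|n|+|p|$. By \eqref{propagator}, for $0\le s'\le s\le1$,
\[
W_{n,p}(s)\,\big|e^{in(s-s')A_0}\big|\lesssim e^{-b(s-s')}\,W_{n,p}(s') .
\]
Moreover
\[
\int_0^se^{-b(s-s')}ds'\le\min\Big(1,\frac1b\Big)\le\frac2{1+b}
\le\frac2{\eta\,(1+|n|+|p|)} .
\]
Therefore
$(1+|n|+|p|)\sup_sW_{n,p}|(I\bg)_{n,p}|\lesssim\sup_sW_{n,p}|\bg_{n,p}|$, uniformly in
$(n,p)$. Summing over $(n,p)$ gives the result.
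\end{proof}

\subsection{Estimates for the source term}

\begin{lemma}\label{source}
There is $z_1\in(0,1)$ such that, for complex $|z|<z_1$ and $\bu,\bv\in B$,
\[
\|\bG(z,\bu)\|_0\lesssim|z|,\qquad
\|\bG(z,\bu)-\bG(z,\bv)\|_0\lesssim|z|\,\|\bu-\bv\|_1 .
\]
If $z\mapsto\bu_z\in\EE_1$ is holomorphic with values in $B$, then
$z\mapsto\bG(z,\bu_z)\in\EE_0$ is holomorphic.
\end{lemma}

\begin{proof}
Let $H$ be one of $A$, $A_j$, $f$, and let $H_q$, $q\in\N^{1+d+N}$, be its Taylor
coefficients at the origin. We have $\|s\|_0=1$ and $\|y_j\|_0=e<3$. So, for
$|z|\le1$, each component of $(z^2s,zy,z\bu)$ has norm at most $3|z|$ in the Banach
algebra $\EE_0$. For small $|z|$ the Taylor series defining $\bH(z,\bu)$ thus
converges in $\EE_0$, uniformly in $z$ and $\bu$, and
\begin{align*}
\|\bH(z,\bu)-H(0)\|_0&\le\sum_{q\ne0}|H_q|\,(3|z|)^{|q|}\lesssim|z|,\\
\|\bH(z,\bu)-\bH(z,\bv)\|_0&\le|z|\,\|\bu-\bv\|_0\sum_{q\ne0}|q|\,|H_q|\,(3|z|)^{|q|-1}
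\lesssim|z|\,\|\bu-\bv\|_0 .
\end{align*}
Hence $\bA-A_0$, $z\bA_j$ and $z\mathbf f$, as maps from $B$ to $\EE_0$, have size
$O(|z|)$ and Lipschitz constant $O(|z|)$. Both estimates now follow from
\eqref{algebra}. The last statement holds because products and uniform limits of
holomorphic maps into $\EE_0$ are holomorphic.
\end{proof}

\section{Existence of solutions and bound from below}

\subsection{Existence for complex values of the parameter}

\begin{prop}\label{existence}
There is $z_0\in(0,1)$, independent of $k$, such that for complex $|z|<z_0$ equation
\eqref{fixed} has a unique solution $\bu_z\in B$. The map $z\mapsto\bu_z\in\EE_1$ is
holomorphic and equals $\bw_k$ at $z=0$. For real $z\in(0,z_0)$, formula
\eqref{ansatz} turns $\bu_z$ into a real $C^1$ solution $u_{k,z}$ of \eqref{Cauchy} on
$[0,z^2]\times[-z,z]^d\supset z^2\overline\Omega$, with datum
\begin{equation}\label{datum}
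h_{k,z}(x)=z\,\bw_k(0,x\cdot\xi_0/z^2).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{normfree} and Lemmas~\ref{duhamel} and~\ref{source}, there is $z_0\le z_1$,
independent of $k$, such that for $|z|<z_0$ the map $\bu\mapsto\bw_k+I\bG(z,\bu)$
sends $B$ into $B$ and is $\frac12$-Lipschitz. Its iterates starting from $\bw_k$ are
holomorphic in $z$ and converge uniformly to the fixed point $\bu_z$, which is
therefore holomorphic. For $z=0$ we have $\bG=0$, so the fixed point is $\bw_k$.

By \eqref{fixed}, the coefficients of $\bu_z$ are $C^1$ in $s$, and their derivatives
are the coefficients of $A_0\p_\theta\bu_z+\bG(z,\bu_z)\in\EE_0$. So the series
$\bu_z$ and its termwise first derivatives in $s$, $y$, $\theta$ converge uniformly on
$D$. Its sum is a $C^1$ solution of \eqref{profile}, equal to $\bw_k$ at $s=0$. For
real $z$ the iteration preserves the symmetry $\bu_{-n,p}=\overline{\bu_{n,p}}$, so
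that $\bu_z$ is real for real $y$.
\end{proof}

\subsection{Bound from below for a real value of the parameter}

\begin{lemma}\label{circles}
Let $r>0$, and let $F$ be holomorphic near the disc $\{|z|\le14r\}$. Then
\[
|F(0)|^2\le\max_{z\in[r,9r]}|F(z)|\cdot\max_{|z|\le14r}|F(z)| .
\]
\end{lemma}

\begin{proof}
The function $J(\zeta)=r(5-2\zeta-2/\zeta)$ maps the unit circle onto $[r,9r]$, maps
the annulus $1\le|\zeta|\le4$ into $\{|z|\le14r\}$, and vanishes at $\zeta=2$. Apply
the maximum principle on this annulus to
\[
\zeta\longmapsto F\big(J(\zeta)\big)\,F\big(J(4/\zeta)\big).
\]
Its value at $\zeta=2$ is $F(0)^2$. On each boundary circle, one of the two factors is
a value of $F$ on $[r,9r]$.
\end{proof}

\begin{prop}\label{below}
For every $k\ge1$ and every $r\in(0,z_0/14)$ there is $z\in[r,9r]$ such that
\[
\|u_{k,z}\|_{L^2(z^2\Omega)}\gtrsim r^{d+2}\,e^{-6\eta k}.
\]
\end{prop}

\begin{proof}
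For complex $|z|<z_0$ and $(s,X)\in\Omega$, put
\[
V_z(s,X)=\bu_z(s,zX,X\cdot\xi_0).
\]
This is a continuous function of $(z,s,X)$, with $|V_z|\le2$. It is holomorphic in
$z$, since $\bu_z(s,y,\theta)$ is holomorphic in $(z,y)$ for $|z|<z_0$, $|y_j|<1$. For
real $z>0$ we have $u_{k,z}(z^2s,z^2X)=zV_z(s,X)$, whence
\begin{equation}\label{scaling}
\|u_{k,z}\|_{L^2(z^2\Omega)}=z^{d+2}\,\|V_z\|_{L^2(\Omega)} .
\end{equation}

We first estimate $V_0(s,X)=\bw_k(s,X\cdot\xi_0)$. The vector $\vec e$ and its
conjugate belong to distinct eigenvalues, so they are linearly independent, and
$|\operatorname{Re}(\zeta\vec e\,)|\gtrsim|\zeta|$ for all $\zeta\in\CC$. By
\eqref{free}, it follows that $|V_0|\gtrsim k^{-1}e^{-2\eta k}$ on the tip
$\Omega\cap\{s\ge1-1/k\}$, whose measure is $k^{-d-1}|\Omega|$. Thus
\[
\|V_0\|_{L^2(\Omega)}\gtrsim k^{-(d+3)/2}\,e^{-2\eta k}\gtrsim e^{-3\eta k}.
\]

Now consider the holomorphic function
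\[
F(z)=\frac1{\|V_0\|_{L^2(\Omega)}}\int_\Omega V_z\cdot V_0\;ds\,dX,\qquad |z|<z_0 .
\]
As $V_0$ is real, $F(0)=\|V_0\|_{L^2(\Omega)}$. By the Cauchy--Schwarz inequality,
$|F(z)|\le\|V_z\|_{L^2(\Omega)}\le2|\Omega|^{1/2}$. Lemma~\ref{circles} then provides
$z\in[r,9r]$ such that
\[
\|V_z\|_{L^2(\Omega)}\ge|F(z)|\ge\frac{F(0)^2}{2|\Omega|^{1/2}}\gtrsim e^{-6\eta k}.
\]
Together with \eqref{scaling}, this proves the proposition.
\end{proof}

\section{Conclusion: instability in every Gevrey space}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
We choose
\[
\eta=\alpha/24,\qquad k=\lceil\e^{-\delta}\rceil,\qquad r=(\e k)^{1/2}.
\]
For $\e\le1$ we have $\e^{1-\delta}\le r^2\le2\e^{1-\delta}$. Since $\delta<1$,
Proposition~\ref{below} applies for small $\e$ and gives some $z\in[r,9r]$. We set
\[
h_\e=h_{k,z},\qquad u_\e=u_{k,z},\qquad
T_\e=z^2\in[\e^{1-\delta},162\,\e^{1-\delta}].
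\]

By \eqref{free} and \eqref{datum}, $h_\e$ is a plane wave with amplitude at most
$e^{-k}$ and wave vector $k\xi_0/z^2$, where $1/(81\e)\le k/z^2\le1/\e$. Hence
$|\p^ph_\e|\le e^{-k}(|\xi_0|/\e)^{|p|}$ on $\R^d$. For $a>0$ and $j\in\N$ we have
$a^j/j!^{1/\sigma}=(a^{\sigma j}/j!)^{1/\sigma}\le\exp(a^\sigma/\sigma)$. Taking
$a=|\xi_0|/(c\e)$, we obtain
\[
\|h_\e\|_{\sigma,c,K}\le
\exp\Big(-k+\frac{|\xi_0|^\sigma}{\sigma c^\sigma}\,\e^{-\sigma}\Big)\le e^{-k/2}
\]
for small $\e$, because $k\ge\e^{-\delta}$ and $\delta>\sigma$. This proves the first
limit in \eqref{ratio}. For the second, Proposition~\ref{below} and the relations
$6\eta=\alpha/4$ and $r\ge\e^{1/2}$ give
\[
\frac{\|u_\e\|_{L^2(T_\e\Omega)}}{\|h_\e\|_{\sigma,c,K}^\alpha}
\gtrsim r^{d+2}\,e^{-\alpha k/4}\,e^{\alpha k/2}
\ge\e^{(d+2)/2}\exp\Big(\frac\alpha4\,\e^{-\delta}\Big)\longrightarrow+\infty .
\qedhere
\]
\end{proof}

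\begin{remark}[Beyond Gevrey norms]
Let $\|\cdot\|$ be any norm such that
$\|\operatorname{Re}(e^{-i\lambda x\cdot\xi_0}\vec e\,)\|\le e^{o(\lambda)}$ as
$\lambda\to+\infty$. Take $\eta=\alpha/24$, fix any $r\in(0,z_0/14)$, and let
$k\to\infty$ in Proposition~{\rm\ref{below}}. Then $\|h_{k,z}\|\le e^{-k+o(k)}$, so
that $\|u_{k,z}\|_{L^2(z^2\Omega)}/\|h_{k,z}\|^\alpha\to+\infty$. The instability
therefore holds for all such norms, with a time of existence $z^2\ge r^2$ which does
not tend to zero.
\end{remark}

\begin{thebibliography}{Mor20}

\bibitem[AO23]{AO} D.~Albritton and W.~J.~Ogden.
Remarks on the complex Euler equations. arXiv:2310.03120, 2023.

\bibitem[DR88]{DR} J.~Duchon and R.~Robert.
Global vortex sheet solutions of Euler equations in the plane.
\emph{J. Differential Equations}, 73:215--224, 1988.

\bibitem[Her83]{Her} M.~R.~Herman.
Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le
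caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension~2.
\emph{Comment. Math. Helv.}, 58:453--502, 1983.

\bibitem[Lax57]{Lax} P.~D.~Lax.
Asymptotic solutions of oscillatory initial value problems.
\emph{Duke Math. J.}, 24:627--646, 1957.

\bibitem[M\'et05]{Met} G.~M\'etivier.
Remarks on the well-posedness of the nonlinear Cauchy problem.
\emph{Contemp. Math.}, 368:337--356, 2005. arXiv:math/0611441.

\bibitem[Miz61]{Miz} S.~Mizohata.
Some remarks on the Cauchy problem.
\emph{J. Math. Kyoto Univ.}, 1:109--127, 1961.

\bibitem[Mor20]{Mor} B.~Morisse.
On hyperbolicity and Gevrey well-posedness. Part one: the elliptic case.
\emph{Ann. H. Lebesgue}, 3:1195--1239, 2020.
We refer to the version arXiv:1611.07225.

\bibitem[Nis78]{Nis} T.~Nishitani.
On the Lax--Mizohata theorem in the analytic and Gevrey classes.
\emph{J. Math. Kyoto Univ.}, 18:509--521, 1978.

\bibitem[NT20]{NT} K.~Ndoumajoud and B.~Texier.
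On M\'etivier's Lax--Mizohata theorem and extensions to weak defects of hyperbolicity.
Part one. arXiv:2012.08222, 2020.

\bibitem[SS91]{SS} E.~Sorets and T.~Spencer.
Positive Lyapunov exponents for Schr\"odinger operators with quasi-periodic potentials.
\emph{Comm. Math. Phys.}, 142:543--566, 1991.

\bibitem[Uka01]{Uka} S.~Ukai.
The Boltzmann--Grad limit and Cauchy--Kovalevskaya theorem.
\emph{Japan J. Indust. Appl. Math.}, 18:383--392, 2001.

\end{thebibliography}

\end{document}
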